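\documentclass{amsart}
\usepackage{amssymb}
\usepackage{fullpage}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Zinf}{\mathbb{Z}_\infty}
\newcommand{\del}{\!\setminus\!}
\newcommand{\one}{{\bf 1}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\ins}{\mathrm{ins}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}

\begin{document}
\title{Algebraic matroids and persistent loops}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Bollen, Draisma, and Pendavingh proved that an algebraic representation of a matroid in positive characteristic carries a matroid valuation, which governs the tangent spaces of its Frobenius twists, and deduced that rigid algebraic matroids are linear. We give a short proof. The exchange axiom for the valuation is derived from a single observation: a differential that vanishes in a field still vanishes in any larger field.

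We also give elementary proofs of the two accompanying theorems, that matroid flocks correspond to valuations and that a general point of a variety yields a Frobenius flock. In the latter, the general points are described explicitly.
\end{abstract}

\maketitle

\section{Introduction}
Let $K$ be an algebraically closed field. The algebraic dependencies among the coordinate functions on an irreducible variety $X\subseteq K^E$ define a matroid $M(X)$. In characteristic $0$, Ingleton \cite{Ingleton} linearized this matroid by differentiation: it is the matroid of a general tangent space of $X$. In characteristic $p>0$ differentiation forgets $p$-th powers, and tangent spaces may have too few bases. Lindstr\"om \cite{Lindstrom} found that the loss can sometimes be repaired with the Frobenius map $F:a\mapsto a^p$. For $\alpha\in\Z^E$, write
$$\alpha w:=(F^{-\alpha_i}w_i)_{i\in E}\quad\text{and}\quad\alpha X:=\{\alpha w:w\in X\}.$$
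All twists $\alpha X$ represent $M(X)$, but the matroid $M(X,\alpha)$ of the generic tangent space of $\alpha X$ varies with $\alpha$.

Bollen, Draisma, and Pendavingh \cite{BDP} determined how it varies. They proved that $M(X)$ has an integral valuation $\nu$, the {\em Lindstr\"om valuation}, such that the bases of $M(X,\alpha)$ are the sets $B$ maximizing $\sum_{i\in B}\alpha_i-\nu(B)$ (Theorem \ref{thm:val} below). Moreover, one general point $v\in X$ serves for all $\alpha$ at once: the spaces $T_{\alpha v}\alpha X$ represent the matroids $M(X,\alpha)$ and form a {\em Frobenius flock} (Theorem \ref{thm:general}). If $\nu$ is trivial, and in particular if $M(X)$ is rigid, then one of these spaces represents $M(X)$ (Theorem \ref{thm:linear}). They obtain $\nu$ from a characterization of {\em matroid flocks} (Theorem \ref{thm:flock}), which rests on Murota's duality between L-convex and M-convex functions. To find $v$, they combine the polyhedral structure of the cells of $\nu$ with an analysis of local rings.

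Cartwright \cite{Cartwright} then identified $\nu(B)$ as the logarithm of an inseparable degree, and gave a shorter proof of Theorem \ref{thm:val}. It has four steps. He extracts vectors from the circuit polynomials and verifies an elimination axiom for them. He applies the cryptomorphism of Murota and Tamura \cite{MurotaTamura} to get a valuation. He matches that valuation with the inseparable degrees. Finally, a count of degrees in a tower of fields shows that the maximizing sets are the bases of $M(X,\alpha)$. Pendavingh \cite{Pendavingh} extended this approach to matroids over skew hyperfields.

In this paper we show that the last of Cartwright's four steps is all the field theory one needs. Increasing $\alpha$ enlarges the function field of $\alpha X$. Hence a loop $i$ of $M(X,\alpha)$, which is a vanishing differential, remains a loop when the coordinates of $\alpha$ other than $\alpha_i$ are increased. This persistence of loops implies the exchange axiom, by a comparison of just two vectors in $\Z^E$ (Lemma \ref{lem:exchange}). The argument uses no valuated circuits, and no theorem about valuated matroids.

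The same lemma replaces Murota's duality in the characterization of matroid flocks. For the general point, which is not treated in \cite{Cartwright}, we exhibit finitely many polynomials whose nonvanishing suffices, and verify this by the chain rule. Thus all four theorems are proved in full from the textbook facts collected in the next section.

\section{Preliminaries}
\subsection{Matroids and valuations}
Throughout, $E$ is a finite set, and matroid terminology follows \cite{Oxley}. We write $e_I\in\Z^E$ for the indicator vector of $I\subseteq E$, and put $e_i:=e_{\{i\}}$, $\one:=e_E$ and $\Zinf:=\Z\cup\{\infty\}$. Vectors are compared coordinatewise.

The matroid $M(W)$ of a linear subspace $W\subseteq k^E$ over a field $k$ has as its bases the sets $B$ for which the projection $W\to k^B$ is bijective. The spaces
$$W\del i:=\{w_{E-i}:w\in W\}\quad\text{and}\quad W/i:=\{w_{E-i}:w\in W,\ w_i=0\}$$
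represent $M(W)\del i$ and $M(W)/i$.

Consider a function $\nu:\binom{E}{d}\to\Zinf$ which is not identically $\infty$. Given $\alpha\in\Z^E$, we call $e_B^T\alpha-\nu(B)$ the {\em score} of $B\in\binom{E}{d}$, and we say that $B$ is {\em $\alpha$-optimal} if its score is maximal. The function $\nu$ is a {\em valuation} \cite{DressWenzel} if
\begin{itemize}
\item[(V)] whenever $B,B'\in\binom{E}{d}$ and $i\in B\setminus B'$, some $j\in B'\setminus B$ satisfies
$$\nu(B)+\nu(B')\geq\nu(B-i+j)+\nu(B'+i-j).$$
\end{itemize}
It is a valuation {\em of} a matroid $N$ if moreover it is finite precisely on the bases of $N$. Valuations with values in $\R\cup\{\infty\}$ are defined in the same way.

\subsection{Tangent spaces and separability}
From now on $K$ is algebraically closed of characteristic $p>0$. Let $Y\subseteq K^E$ be an irreducible closed subvariety of dimension $d$. Its {\em generic point} is the tuple $y=(y_i)_{i\in E}$ of coordinate functions, and its function field is $K(y)$. For $w\in Y$ or $w=y$, the tangent space $T_wY$ is the subspace of $K^E$, respectively $K(y)^E$, orthogonal to the gradients $\nabla f(w)$ of all polynomials $f\in K[t_i:i\in E]$ vanishing on $Y$. We use the following standard facts; see \cite[Ch.~16]{Eisenbud} and \cite[Ch.~V, \S6 and Ch.~VIII, \S5]{Lang}.
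\begin{itemize}
\item[(T1)] We have $\dim T_yY=d$, and $\dim T_wY\geq d$ for all $w\in Y$.
\item[(T2)] The space of differentials $\Omega_{K(y)/K}$ has generators $\dd y_i$, and the vectors $\nabla f(y)$ span the relations among them. Hence $M(T_yY)$ is the matroid of the vectors $\dd y_i$.
\item[(T3)] A set $B\in\binom{E}{d}$ is a basis of $M(T_yY)$ if and only if $K(y)$ is separable algebraic over $K(y_B)$.
\item[(T4)] The inseparable degree $[L':L]_\ins$ of a finite extension is a power of $p$ and is multiplicative in towers. It equals $1$ exactly for separable extensions, and equals $[L':L]$ for purely inseparable ones.
\end{itemize}

\subsection{Frobenius twists}
Fix an irreducible closed subvariety $X\subseteq K^E$ of dimension $d$, with generic point $x$. The bases of $M(X)$ are the sets $B$ for which $x_B$ is a transcendence basis of $K(x)$ over $K$. We form the tuples $\alpha x$ in a fixed algebraic closure of $K(x)$.

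If $f$ is a polynomial, then $f(\alpha w)^{p^n}$ is a polynomial in $w$ for large $n$. So the mutually inverse maps given by $\alpha$ and $-\alpha$ are Zariski-continuous on $K^E$, and $f$ vanishes on $\alpha X$ if and only if $f(\alpha x)=0$. Thus $\alpha X$ is an irreducible closed subvariety of dimension $d$ with generic point $\alpha x$. We put
$$M(X,\alpha):=M(T_{\alpha x}\alpha X).$$
Applying $F^{-1}$ to coefficients maps the ideal of $\alpha X$ onto that of $(\alpha+\one)X$, and commutes with partial derivatives. Therefore
\begin{equation}\label{eq:shift}
T_{(\alpha+\one)w}(\alpha+\one)X=\one\,T_{\alpha w}\alpha X\qquad\text{for $w\in X$ and for $w=x$,}
\end{equation}
where $\one$ acts by $F^{-1}$ in each coordinate. In particular, $M(X,\alpha+\one)=M(X,\alpha)$.

\section{Persistent loops and matroid flocks}
\subsection{A criterion for valuations}
The combinatorial content of our proof is the following lemma.

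\begin{lemma}\label{lem:exchange}
Let $\nu:\binom{E}{d}\to\Zinf$ be not identically $\infty$. Suppose that for all $i\in E$ and all $\alpha\leq\beta$ in $\Z^E$ with $\alpha_i=\beta_i$,
\begin{itemize}
\item[(P)] if $i$ lies in no $\alpha$-optimal set, then $i$ lies in no $\beta$-optimal set.
\end{itemize}
Then $\nu$ is a valuation.
\end{lemma}
\begin{proof}
Suppose that (V) fails for $B,B',i$. Then $\nu(B)$ and $\nu(B')$ are finite. For $j\in E-i$, put
$$a_j:=\begin{cases}\nu(B')-\nu(B'+i-j)&\text{if }j\in B',\\-\infty&\text{otherwise,}\end{cases}
\qquad
b_j:=\begin{cases}\nu(B-i+j)-\nu(B)&\text{if }j\notin B,\\ \infty&\text{otherwise.}\end{cases}$$
Then $a_j<\infty$ and $b_j>-\infty$. If both are finite, then $j\in B'\setminus B$, and the failure of (V) says that $a_j<b_j$. So we can choose $\gamma\in\Z^E$ with $\gamma_i=0$ and $a_j<\gamma_j\leq b_j$ for all $j\neq i$. For a large integer $n$, let
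$$\alpha:=\gamma-n\,e_{E\setminus(B'+i)}\quad\text{and}\quad\beta:=\gamma+n\,e_{B-i}.$$
As $n$ is large and $\nu(B')$ is finite, each $\alpha$-optimal set is contained in $B'+i$. Passing from $B'$ to $B'+i-j$ changes the score by $a_j-\gamma_j<0$, so $B'$ is the only $\alpha$-optimal set. Likewise, each $\beta$-optimal set contains $B-i$. Passing from $B$ to $B-i+j$ changes the score by $\gamma_j-b_j\leq0$, so $B$ is $\beta$-optimal. Since $\alpha\leq\beta$, $\alpha_i=\beta_i$ and $i\in B\setminus B'$, this contradicts (P).
\end{proof}

Property (P) is a form of the gross substitutes condition of Kelso and Crawford \cite{KelsoCrawford}, with $-\alpha$ as the price vector. The equivalence of that condition with an exchange axiom is due to Fujishige and Yang \cite{FujishigeYang} and to Reijnierse, van Gellekom, and Potters \cite{RGP}, and Lemma \ref{lem:exchange} is an integral variant of one direction. A vector like $\gamma$ also occurs in the inductive proof of the local exchange theorem, see \cite[\S4]{MurotaShioura}. Here it refutes (P) directly.

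\subsection{Matroid flocks}
Following \cite{BDP}, a family $(M_\alpha)_{\alpha\in\Z^E}$ of matroids of rank $d$ on $E$ is a {\em matroid flock} if for all $\alpha$ and $i$,
\begin{itemize}
\item[(MF1)] $M_\alpha/i=M_{\alpha+e_i}\del i$; and
\item[(MF2)] $M_\alpha=M_{\alpha+\one}$.
\end{itemize}
Lemma \ref{lem:exchange} gives an elementary proof of the characterization of these families in \cite{BDP}. Our construction of the Lindstr\"om valuation does not depend on it, and only the easy implication (2)$\Rightarrow$(1) will be used later.

\begin{theorem}\label{thm:flock}
For a family $(M_\alpha)_{\alpha\in\Z^E}$ of matroids of rank $d$ on $E$, the following are equivalent:
\begin{enumerate}
\item the family is a matroid flock;
\item for some valuation $\nu:\binom{E}{d}\to\Zinf$, the bases of each $M_\alpha$ are the $\alpha$-optimal sets.
\end{enumerate}
\end{theorem}
\begin{proof}
Assume (2). Adding $\one$ to $\alpha$ raises all scores by $d$, which gives (MF2). Adding $e_i$ raises the scores of the sets containing $i$ by $1$ and fixes the others. If $i$ is not a loop of $M_\alpha$, then the bases of $M_{\alpha+e_i}$ are therefore the bases of $M_\alpha$ containing $i$. If $i$ is a loop of $M_\alpha$, then by integrality the maximal score does not change, and the bases of $M_\alpha$ are the bases of $M_{\alpha+e_i}$ avoiding $i$. In both cases (MF1) holds.

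Assume (1). We use the same functions $g$ and $\nu$ as \cite{BDP}. In terms of the rank function $r_\alpha$ of $M_\alpha$, axiom (MF1) reads
\begin{equation}\label{eq:rank}
r_\alpha(j)+r_{\alpha+e_j}(I)=r_\alpha(I+j)\qquad(j\notin I).
\end{equation}
Give the step from $\alpha$ to $\alpha+e_j$ the weight $r_\alpha(j)$, and the reverse step the opposite weight. For $I=\{i\}$ the right-hand side of \eqref{eq:rank} is symmetric in $i$ and $j$, so the weights sum to zero around each unit square in $\Z^E$. Hence they are the increments of a function $g:\Z^E\to\Z$. By \eqref{eq:rank} and induction on $|I|$, we have $g(\alpha+e_I)-g(\alpha)=r_\alpha(I)$.

For $B\in\binom{E}{d}$ put $\phi_B(\alpha):=e_B^T\alpha-g(\alpha)$, so that
\begin{equation}\label{eq:phi}
\phi_B(\alpha+e_I)-\phi_B(\alpha)=|B\cap I|-r_\alpha(I).
\end{equation}
Thus $\phi_B$ is nondecreasing in the coordinates in $B$, nonincreasing in the others, and invariant under adding $\one$. We claim that $\alpha$ maximizes $\phi_B$ if and only if $B$ is a basis of $M_\alpha$. At a maximum, \eqref{eq:phi} with $I=B$ gives $r_\alpha(B)=d$. Conversely, if $B$ is a basis of $M_\alpha$, then $\phi_B(\alpha+e_B)=\phi_B(\alpha)=\phi_B(\alpha+\one)$. By \eqref{eq:phi} we get $r_{\alpha+e_B}(E\setminus B)=0$, so $B$ is again a basis of $M_{\alpha+e_B}$. Repeating this, $\phi_B(\alpha+ne_B)=\phi_B(\alpha)$ for all $n\geq0$. For any $\beta$ and large $n$, monotonicity now gives
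$$\phi_B(\beta)\leq\phi_B(\alpha+2ne_B-n\one)=\phi_B(\alpha),$$
which proves the claim.

Let $\nu(B):=\sup\phi_B\in\Zinf$. By the claim, $e_B^T\alpha-\nu(B)\leq g(\alpha)$, with equality exactly for the bases of $M_\alpha$. So these bases are the $\alpha$-optimal sets. Finally, \eqref{eq:rank} gives $r_{\alpha+e_j}(i)\leq r_\alpha(i)$ for $j\neq i$. This implies (P), so $\nu$ is a valuation by Lemma \ref{lem:exchange}.
\end{proof}

\section{Valuations and flocks from varieties}
\subsection{The Lindstr\"om valuation}
As in \cite{Cartwright}, define $\nu^X:\binom{E}{d}\to\Zinf$ by
$$\nu^X(B):=\log_p[K(x):K(x_B)]_\ins$$
if $B$ is a basis of $M(X)$, and $\nu^X(B):=\infty$ otherwise. We now prove the main theorem. The first paragraph of the proof is Cartwright's count of degrees.

\begin{theorem}\label{thm:val}
The function $\nu^X$ is a valuation of $M(X)$, and for each $\alpha\in\Z^E$ its $\alpha$-optimal sets are the bases of $M(X,\alpha)$.
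\end{theorem}
\begin{proof}
We begin with the second statement. It is invariant under adding $\one$ to $\alpha$, so we may assume that $\alpha\geq0$. Put $y:=\alpha x$. Then $K(y)$ is purely inseparable over $K(x)$, of degree $p^c$ say. If $B$ is a basis of $M(X)$, then $K(y_B)$ is purely inseparable of degree $p^{e_B^T\alpha}$ over $K(x_B)$. Computing $[K(y):K(x_B)]_\ins$ through $K(x)$ and through $K(y_B)$, we find
$$e_B^T\alpha-\nu^X(B)=c-\log_p[K(y):K(y_B)]_\ins.$$
Any other $B\in\binom{E}{d}$ has score $-\infty$, and then $K(y)$ is not algebraic over $K(y_B)$. So all scores are at most $c$, and by (T3) the sets of score $c$ are the bases of $M(X,\alpha)$. Such sets exist by (T1), so they are the $\alpha$-optimal sets.

It remains to check (P). Let $\alpha\leq\beta$ and $\alpha_i=\beta_i$. Then $K(\alpha x)\subseteq K(\beta x)$, and $\alpha x$ and $\beta x$ have the same $i$-th coordinate $z$. If $i$ is a loop of $M(X,\alpha)$, then $\dd z=0$ in $\Omega_{K(\alpha x)/K}$ by (T2). Its image $\dd z$ in $\Omega_{K(\beta x)/K}$ is then zero as well, so $i$ is a loop of $M(X,\beta)$. By Lemma \ref{lem:exchange}, $\nu^X$ is a valuation.
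\end{proof}

In particular, $\alpha\mapsto M(X,\alpha)$ is a matroid flock, by the implication (2)$\Rightarrow$(1) of Theorem \ref{thm:flock}.

\subsection{General points}
A {\em Frobenius flock} of rank $d$ \cite{BDP} is a family $(V_\alpha)_{\alpha\in\Z^E}$ of $d$-dimensional subspaces of $K^E$ such that for all $\alpha$ and $i$,
\begin{itemize}
\item[(FF1)] $V_\alpha/i=V_{\alpha+e_i}\del i$; and
\item[(FF2)] $V_{\alpha+\one}=\one V_\alpha$.
\end{itemize}
We describe a dense open subset of $X$ whose points give such flocks.

Let $C$ be a circuit of $M(X)$. The polynomial relations among $x_C$ form a prime ideal of height one in $K[t_j:j\in C]$. It is generated by a single polynomial $f_C$, which involves each of these variables. Let $p^{c_j}$ be the largest power of $p$ dividing all exponents of $t_j$ in $f_C$, and define polynomials $h_C$ and $q_{C,j}$, for $j\in C$, by
$$f_C=h_C\big((t_k^{p^{c_k}})_{k\in C}\big),\qquad q_{C,j}:=(\partial_jh_C)\big((t_k^{p^{c_k}})_{k\in C}\big).$$
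By the choice of $c_j$, the polynomial $q_{C,j}$ is nonzero. Its degree in $t_j$ is less than that of $f_C$, so it is not a multiple of $f_C$, and $q_{C,j}(x)\neq0$. Hence
$$U:=\{v\in X: q_{C,j}(v)\neq0\text{ for all circuits $C$ of $M(X)$ and all }j\in C\}$$
is open and dense in $X$. The exponents $c_j$ form the valuated circuits of \cite{Cartwright}, and Pendavingh \cite{Pendavingh} uses derivatives of this kind to describe the generic tangent spaces of the twists. We will evaluate them at closed points.

\begin{lemma}\label{lem:gradient}
For each $\alpha\in\Z^E$ and each circuit $C$ of $M(X)$, there is an $f\in K[t_j:j\in C]$ vanishing on $\alpha X$ such that $\nabla f(\alpha w)$ has the same nonempty support for all $w\in U\cup\{x\}$.
\end{lemma}
\begin{proof}
Put $m:=\min_{j\in C}(c_j+\alpha_j)$ and $m_j:=c_j+\alpha_j-m\geq0$. Let $f$ arise from $h_C$ by applying $F^{-m}$ to the coefficients and substituting $t_j^{p^{m_j}}$ for each $t_j$. Since $(\alpha w)_j^{p^{m_j}}=F^{-m}(w_j^{p^{c_j}})$, we have $f(\alpha w)=F^{-m}(f_C(w))$, so $f$ vanishes on $\alpha X$. By the chain rule,
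$$(\partial_jf)(\alpha w)=\begin{cases}F^{-m}(q_{C,j}(w))&\text{if }m_j=0,\\0&\text{if }m_j>0.\end{cases}$$
So for each $w\in U\cup\{x\}$, the support is the nonempty set $\{j\in C:m_j=0\}$.
\end{proof}

\begin{theorem}\label{thm:general}
For each $v\in U$, the spaces $V_\alpha:=T_{\alpha v}\alpha X$ form a Frobenius flock of rank $d$, and $M(V_\alpha)=M(X,\alpha)$ for all $\alpha\in\Z^E$.
\end{theorem}
\begin{proof}
Let $B$ be a basis of $M(X,\alpha)$, and hence of $M(X)$. For $j\notin B$, take the polynomial $f$ of Lemma \ref{lem:gradient} for the circuit of $M(X)$ in $B+j$. By (T2), $\nabla f(\alpha x)$ is a nontrivial relation among the differentials indexed by $B+j$. Those indexed by $B$ are independent, so $j$ is in the support of $\nabla f(\alpha x)$, and hence in that of $\nabla f(\alpha v)$. It follows that each $u\in V_\alpha$ with $u_B=0$ has $u_j=0$. So the projection $V_\alpha\to K^B$ is injective. By (T1), $\dim V_\alpha=d$ and $B$ is a basis of $M(V_\alpha)$.

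Conversely, let $B$ be a basis of $M(V_\alpha)$. In the Jacobian matrix of a generating set of the ideal of $\alpha X$, the columns outside $B$ are then independent at $\alpha v$. A minor which is nonzero at $\alpha v$ is nonzero at $\alpha x$, so they are independent at $\alpha x$, and $B$ is a basis of $M(X,\alpha)$.

Axiom (FF2) is \eqref{eq:shift}. For (FF1), consider as in \cite{BDP} the morphism $(\alpha+e_i)X\to\alpha X$ which applies $F$ to the $i$-th coordinate. Its derivative replaces the $i$-th coordinate by $0$, so $V_{\alpha+e_i}\del i\subseteq V_\alpha/i$. The dimensions of these spaces are the ranks of $M(X,\alpha+e_i)\del i$ and $M(X,\alpha)/i$, which agree by (MF1).
\end{proof}

\section{Trivial valuations and linear matroids}
A valuation $\nu$ of a matroid $N$ is {\em trivial} if it agrees on the bases of $N$ with $B\mapsto e_B^T\beta$ for some $\beta\in\R^E$. A matroid with no other valuations is {\em rigid} \cite{DressWenzel}.

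\begin{theorem}\label{thm:linear}
If $\nu^X$ is trivial, then there is an $\alpha\in\Z^E$ such that $M(T_{\alpha v}\alpha X)=M(X)$ for all $v\in U$. Consequently, a rigid matroid is algebraic over $K$ if and only if it is linear over $K$.
\end{theorem}
\begin{proof}
Suppose that $\nu^X(B)=e_B^T\beta$ for all bases $B$ of $M(X)$, and put $\alpha_i:=\lfloor\beta_i\rfloor$. If $B$ and $B-i+j$ are bases, then $\nu^X(B-i+j)-\nu^X(B)=\beta_j-\beta_i$ is an integer, and hence equals $\alpha_j-\alpha_i$. So these two bases have the same score at $\alpha$. Any two bases are connected by such exchanges, so all bases of $M(X)$ are $\alpha$-optimal. By Theorems \ref{thm:val} and \ref{thm:general}, $M(X)=M(X,\alpha)=M(T_{\alpha v}\alpha X)$ for all $v\in U$.

If a matroid $N$ is algebraic over $K$, then $N=M(X)$, where $X$ is the zero set of the prime ideal of relations among the representing field elements. If $N$ is also rigid, then $\nu^X$ is trivial, so $N$ is linear over $K$. Conversely, a linear subspace of $K^E$ is an irreducible variety with the same matroid.
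\end{proof}

\section{Final remarks}
A matroid flock determines its integral valuation up to an additive constant. Indeed, the maximal score grows by $r_\alpha(i)$ when $e_i$ is added to $\alpha$, and each $B$ with $\nu(B)<\infty$ is optimal for large multiples of $e_B$. The normalization in \cite{BDP} is that the maximal score at $\alpha=0$ is $0$. This holds for $\nu^X$, since $c=0$ for $\alpha=0$ in the proof of Theorem \ref{thm:val}. So $\nu^X$ is exactly the valuation constructed there.

The proof of (1)$\Rightarrow$(2) in Theorem \ref{thm:flock} does not use (MF2). For families of matroids of constant rank, that axiom is therefore a consequence of (MF1).

\end{document}
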